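\documentclass[reprint,aps,amsmath,amssymb,amsfonts]{revtex4-2}

\newcommand{\TMCT}{T_\text{\tiny MCT}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Memory that outlasts every power law in the dynamical mean-field equations for mixed $p$--spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Numerical solutions of the dynamical mean-field equations (DMFE) indicate that mixed spherical spin glasses can remember their initial condition while they age, a behavior called strong ergodicity breaking.
Data on a finite time window, however, cannot exclude that an ordinary power-law decay resumes later.
We exclude it by a proof, for an explicit two-parameter family of mixed models quenched to zero temperature from any temperature above the mode coupling one, including $T=\infty$.
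With no assumption on the aging regime, we show that $C(t,0)\ge c/(\ln t)^{12}$ for all $t\ge2$.
We also bound $C(t,0)$ from both sides by powers of the energy excess over the ground state.
In these models, therefore, strong ergodicity breaking holds if and only if gradient descent misses the ground state energy, and the only alternative to it is a loss of memory that is at most logarithmic.
For nearby finite mixtures the bound holds up to times that are doubly exponential in the largest interaction order.
\end{abstract}

\maketitle

A glass that is cooled quickly keeps relaxing on all accessible time scales. Whether it eventually forgets how it was prepared is a basic question for the theory of aging \cite{bckm}, and spherical mean-field spin glasses are the simplest models in which to ask it. Their Hamiltonian is
\begin{equation}\label{H}
{\cal H}=-\sum_{p\ge2}\alpha_p\sum_{j_1<\dots<j_p}J_{j_1\dots j_p}\,\sigma_{j_1}\cdots\sigma_{j_p}\;,
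\end{equation}
with $\sum_i\sigma_i^2=N$ and independent centered Gaussian couplings of variance $p!/2N^{p-1}$. A model is specified by the function $f(q)=\sum_p\alpha_p^2q^p/2$, and it is mixed if $f$ has more than one term.

The solution of the pure models by Cugliandolo and Kurchan \cite{ck93}, and its extension to infinitely many time scales \cite{ck94}, rest on weak ergodicity breaking (WEB) \cite{bouchaud}: the correlation with any fixed time tends to zero. For $p=2$ and a random start, for example, the overlap with the initial configuration is $C(t,0)\sim t^{-3/4}$ \cite{cd}. The opposite behavior, $\liminf_{t\to\infty}C(t,0)>0$, is called strong ergodicity breaking (SEB).

Signs of SEB were found in simulations of Ising models \cite{bernaschi} and in the spherical $(3+4)$--spin model \cite{ffr}. The strongest evidence is due to Citro and Ricci-Tersenghi \cite{crt} and to Lang, Sachdev and Diehl \cite{lsd}, who integrated the dynamical mean-field equations (DMFE) up to $t\sim10^6$ (see also Ref.~\cite{dynamite}). They observed that $C(t,0)$ levels off after a quench from slightly above the mode coupling temperature $\TMCT$. For random initial conditions the literature is divided. Folena and Zamponi \cite{fz} concluded from their data that either SEB holds or WEB is restored only at unobservably long times. Lang \emph{et al.} \cite{lclr}, assuming ultrametricity and local equilibration, constructed asymptotic solutions with WEB. In their solutions gradient descent reaches the algorithmic energy whenever the hierarchy of time scales is fully continuous.

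Each of these conclusions relies on a finite time window or on an asymptotic ansatz. Rigorous work has justified the DMFE \cite{bdg,ds}, identified the energy reached in pure models \cite{sellke}, and bounded the energy reachable by stable algorithms \cite{hs}. We are not aware of any proof that a mixed model, started above $\TMCT$, forgets more slowly than a power of time. We give such a proof here.

For a quench to zero temperature from equilibrium at $\beta=1/T$, the DMFE for the correlation and the response are \cite{bfp,ffr,crt}
\begin{widetext}
\begin{align}
\partial_tC(t,t')&=-\mu(t)C(t,t')+\int_0^t\!ds\,\Sigma(t,s)C(s,t')+\int_0^{t'}\!ds\,f'(C(t,s))R(t',s)+\beta f'(m(t))\,m(t')\;,\label{eqC}\\
\partial_tR(t,t')&=-\mu(t)R(t,t')+\int_{t'}^t\!ds\,\Sigma(t,s)R(s,t')\;,\label{eqR}\\
\mu(t)&=\int_0^t\!ds\,\big[C(t,s)f''(C(t,s))+f'(C(t,s))\big]R(t,s)+\beta\, m(t)f'(m(t))\;,\label{eqmu}
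\end{align}
\end{widetext}
for $t\ge t'$. Here $C$ is symmetric, $C(t,t)=R(t,t)=1$, $m(t)=C(t,0)$ and $\Sigma(t,s)=f''(C(t,s))R(t,s)$. The energy is
\begin{equation}\label{eqE}
E(t)=-\int_0^tds\,f'(C(t,s))R(t,s)-\beta f(m(t))\;.
\end{equation}
All our statements concern the solution of these equations.

We study the mixtures defined by $f(0)=f'(0)=0$ and
\begin{equation}\label{family}
f''(q)=(1-\lambda q)^{-\theta},\quad 0<\lambda<1,\quad 0<\theta<2\;.
\end{equation}
Power-law covariances of this kind are familiar from random manifolds \cite{mp}. The weights $\alpha_p$ decay exponentially; for $\theta=1$ they are $\alpha_p^2=2\lambda^{p-2}/[p(p-1)]$. Writing $f'(q)=\sum_{k\ge1}b_kq^k$, we have $b_1=1$ and $0<b_k\le\lambda^{k-1}$. Hence $f'(q)\le q/(1-q)$, and $\TMCT^2=\sup_q(1-q)f'(q)/q=1$. We set
\begin{equation*}
a=\sqrt{f''}\;,\qquad \mu_*=2a(1)\;,\qquad E_0=-\int_0^1a(q)\,dq\;.
\end{equation*}
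The value $\mu_*$ is the marginal value of $\mu$. Since $1/a$ is concave, the algorithmic energy $E_0$ is also the ground state energy \cite{cs,subag}. We use this fact only to interpret the results.

Below, $c$ and $K$ are positive constants that depend only on $\lambda,\theta,\beta$ and may change from line to line.

\begin{theorem}\label{main}
Let $f$ be given by Eq.~(\ref{family}), and let $\TMCT<T\le\infty$. Then the excess energy $D(t)=E(t)-E_0$ is positive, and
\begin{align}
c\,D(t)^2\le C(t,0)&\le\sqrt{\frac{2D(t)}{1-\beta}}&&(t\ge0),\label{twosided}\\
C(t,0)&\ge\frac{c}{(\ln t)^{12}}&&(t\ge2).\label{logbound}
\end{align}
For $T=\infty$ the exponents $2$ and $12$ in the lower bounds can be replaced by $3/2$ and $9$.
\end{theorem}

The energy decreases in time, so exactly two behaviors are possible.
(i) If $E(\infty)>E_0$, SEB holds.
(ii) If $E(\infty)=E_0$, then $C(t,0)$ tends to zero, but more slowly than every power of $t$, and $D(t)\ge c/(\ln t)^{24}$.
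In particular, if either $C(t,0)$ or $E(t)$ approaches a limit as a power of time, which is the form used in numerical extrapolations \cite{fz,crt}, then SEB holds. We will also see that $C(t,t')\ge C(t,0)C(t',0)$, so every earlier configuration is remembered in the same sense.

Theorem~\ref{main} establishes, for these models, the alternative suggested by the data of Refs.~\cite{bernaschi,fz}. It also shows that the $t^{-3/4}$ law is destroyed by an arbitrarily weak admixture of higher interactions, because the family tends to the $p=2$ model as $\lambda\to0$.

The result has limits. We do not exclude case (ii), so we do not prove that $C(\infty,0)$ is strictly positive. The family (\ref{family}) has a continuous transition and does not contain the $(3+4)$--spin model. The exponents are not optimized.

The bound survives perturbations of $f$ for a very long time. Fix $\varrho\in(1,1/\lambda)$, and let the constants depend on it.

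\begin{theorem}\label{stable}
Let $\tilde f'(q)=q+\sum_{k\ge2}\tilde b_kq^k$, with $\tilde b_k\ge0$ and $\sum_k\varrho^k|\tilde b_k-b_k|\le\epsilon$. If $\epsilon$ is small enough, Eq.~(\ref{logbound}) holds for the mixture $\tilde f$ whenever $2\le t\le\exp(c\,\epsilon^{-1/6})$. In particular, for the finite mixture obtained by keeping the terms $p\le P$, with $P$ large, it holds up to $t=\exp(c\,e^{cP})$.
\end{theorem}

We now prove Theorem~\ref{main}, leaving four lemmas and Theorem~\ref{stable} to the appendices. The first step is to write the DMFE as an ordinary gradient flow. We use a basis of trees, in the spirit of the diagrammatic analysis of iterative algorithms \cite{jp}.

Consider the real Hilbert space with an orthonormal basis indexed by finite rooted ordered trees. Let $e$ be the basis vector of the one-vertex tree. Any other tree is the list $(\tau_1,\dots,\tau_k)$ of the subtrees attached to its root. Define $\xi(x)\perp e$ by
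\begin{equation*}
\xi(x)_{(\tau_1,\dots,\tau_k)}=\sqrt{b_k}\;x_{\tau_1}\cdots x_{\tau_k}\;,
\end{equation*}
so that $\la\xi(x),\xi(y)\ra=f'(\la x,y\ra)$. For a unit vector $x$ put
\begin{gather*}
m=\la x,e\ra\;,\qquad W=\la x,\xi(x)\ra+\beta f(m)\;,\\
\mu=\la x,\nabla W\ra\;,\quad v=\nabla W-\mu x\;,\quad D=-W-E_0\;.
\end{gather*}
Let $x(t)$ solve $\dot x=v$ with $x(0)=e$. Appendix~\ref{appA} shows that $x(t)$ has nonnegative coordinates and that the solution of the DMFE is $C(t,s)=\la x(t),x(s)\ra$, with the same $\mu$ and with $E=-W$. In particular $C(t,s)\ge m(t)m(s)$ and $\dot D=-|v|^2$. It also shows that $R>0$ and
\begin{align}
x(t)&=m(t)\,e+\int_0^tds\,R(t,s)\,\xi(x(s))\;,\label{rep}\\
m(t)&=R(t,0)+\beta\int_0^tds\,R(t,s)f'(m(s))\;,\label{repm}\\
\dot x&=-\mu x+\int_0^t\!ds\,\Sigma(t,s)x(s)+\xi(x)+\beta f'(m)e\;.\label{motion}
\end{align}

The next three lemmas are proved in Appendix~\ref{appB}. The first two are static. The second is a quantitative form of the ultrametricity proposed in Ref.~\cite{ck94}.

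\begin{lemma}\label{Lupper}
Every unit vector with $m\ge0$ satisfies $D\ge(1-\beta)m^2/2$.
\end{lemma}

\begin{lemma}\label{Lultra}
If $x,y,z$ are unit vectors with nonnegative coordinates, each with $D\le d$, then
\[\la x,z\ra\ge\min\{\la x,y\ra,\la y,z\ra\}-Kd^{1/6}.\]
\end{lemma}

The third concerns the kernel
\[M(t,s)=[f''(C(t,s))-1]\,R(t,s)\ge0\;.\]

\begin{lemma}\label{Lfar}
There are $D_0,r>0$ such that, if $D(t)\le D_0$, the integral of $M(t,s)$ over the times $s<t$ with $|x(s)-x(t)|>r$ is at least $c$.
\end{lemma}

Since $m(t)>0$ by Eq.~(\ref{repm}), Lemma~\ref{Lupper} gives $D(t)>0$ and the upper bound in Eq.~(\ref{twosided}).

The lower bounds come from an exact sum rule. Let $\kappa=\lambda(2-\theta)>0$. The functions (\ref{family}) satisfy
\begin{equation}\label{ode}
f''(q)-1=\lambda\,[qf''(q)+f'(q)]-\kappa f'(q)\;.
\end{equation}
Set $q=C(t,s)$, multiply by $R(t,s)$ and integrate over $s$. By Eqs.~(\ref{eqmu}) and (\ref{eqE}),
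\[\int_0^tM\,ds=\lambda[\mu-\beta mf'(m)]+\kappa[E+\beta f(m)]\;.\]
Direct integration gives $\lambda qf'(q)-\kappa f(q)=f'(q)-q$ and $-\kappa E_0=2-(1-\lambda)\mu_*$. Therefore
\begin{align}
V(t)&\equiv\mu(t)-2-\int_0^tds\,M(t,s)\nonumber\\
&=-\kappa D+(1-\lambda)(\mu-\mu_*)+\beta[f'(m)-m]\;.\label{sumrule}
\end{align}
We show next that $V$ acts as a decay rate for the overlap with the initial condition. The excess energy enters it with a negative sign, and this is what preserves the memory.

Let $X_k(t)\ge0$ be the coordinate of $x(t)$ on the unbranched tree with $k$ vertices. Thus $X_1=m$, and we set $X_0=0$. By Eq.~(\ref{rep}), $X_{k+1}(t)=\int_0^tR(t,s)X_k(s)ds$. Since $\Sigma=R+M$, Eq.~(\ref{motion}) gives
\begin{equation}\label{chain}
({\cal G}+\Delta-V)X_k=-\beta f'(m)\,\delta_{k1}\le0\;,
\end{equation}
where $\Delta X_k=X_{k+1}-2X_k+X_{k-1}$ and
\[{\cal G}\psi(t)=-\dot\psi(t)+\int_0^tds\,M(t,s)[\psi(s)-\psi(t)]\;.\]
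The operator $\cal G$ generates a Markov process $S_\sigma$ on the time axis. It starts at $S_0=t$, moves toward the past at unit speed, and jumps from $s$ to $s'<s$ with rate density $M(s,s')$. We stop it when it reaches $0$, which happens at some $\sigma_0\le t$.

Let $g_k(\sigma)\ge0$ solve $\partial_\sigma g=\Delta g$ with $g_0=0$ and $g_k(0)=\delta_{k1}$. Then
\[g_1(\sigma)=\frac2\pi\int_0^\pi\! d\phi\,\sin^2\!\phi\;e^{-2\sigma(1-\cos\phi)}\ge\frac{c}{(1+\sigma)^{3/2}}\;.\]
By Eq.~(\ref{chain}) and the symmetry of $\Delta$, the quantity $e^{-\int_0^\sigma V(S)}\sum_kg_k(\sigma)X_k(S_\sigma)$ is a bounded supermartingale. All terms of the sum are nonnegative. Hence, for every stopping time $\tau\le\sigma_0$,
\begin{equation}\label{FK}
m(t)\ge\mathbb E\Big[e^{-\int_0^\tau V(S_\sigma)d\sigma}\,g_1(\tau)\,m(S_\tau)\Big]\;.
\end{equation}

It remains to control the term $\mu-\mu_*$ in Eq.~(\ref{sumrule}). The following lemma is proved in Appendix~\ref{appC}.

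\begin{lemma}\label{Lmu}
There is $m_0\in(0,1)$ with the following property. Let $B(s)=[(1-\lambda)(\mu(s)-\mu_*)-\kappa D(s)/3]_+$ if $m(s)\le m_0$, and $B(s)=0$ otherwise. Then $\mathbb E\int_0^{\sigma_0}B(S_\sigma)d\sigma\le K$ for every starting time $t$.
\end{lemma}

Fix $t$ and let $d=D(t)\le D(0)$. Choose $m_*=c\sqrt d$, with $c$ so small that $m_*\le m_0$ and $f'(m_*)-m_*\le\kappa d/3$. Let $\tau$ be the first $\sigma$ at which $m(S_\sigma)\ge m_*$. Since $m(0)=1$, we have $\tau\le\sigma_0$. The process visits only times with $D\ge d$, so Eq.~(\ref{sumrule}) gives $V\le B-\kappa d/3$ before $\tau$. Equation~(\ref{FK}), Jensen's inequality and Lemma~\ref{Lmu} now yield
\begin{equation*}
m(t)\ge c\,m_*\,e^{-K}\inf_{\sigma\ge0}\frac{e^{\kappa d\sigma/3}}{(1+\sigma)^{3/2}}\ge c\,m_*d^{3/2}\;.
\end{equation*}
This is the lower bound in Eq.~(\ref{twosided}). For $\beta=0$ we can take $m_*=m_0$, which gives the exponent $3/2$.

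To prove Eq.~(\ref{logbound}), fix $t\ge2$ and put $D_*=c_*/(\ln t)^6$, with $c_*$ small and in particular $D_*<\min\{D_0,D(0)\}$. If $D(t)\ge D_*$, the claim follows from Eq.~(\ref{twosided}). Otherwise let $t_*<t$ satisfy $D(t_*)=D_*$. Then $m\ge cD_*^2$ on $[0,t_*]$.

After $t_*$ the system has too little time to move far. Indeed, take $[s,s']\subset[t_*,t]$. The speed $|v|$ is bounded, so after $j\le K\ln t$ successive bisections the endpoints of every piece have $1-C\le r^2/4$. Applying Lemma~\ref{Lultra} at each level of the bisection gives
\[1-C(s,s')\le r^2/4+jKD_*^{1/6}\le r^2/2\;,\]
provided $c_*$ is small. Thus $|x(s)-x(s')|\le r$.

For $s\in[t_*,t]$, the times counted in Lemma~\ref{Lfar} therefore all lie in $[0,t_*]$. The component of Eq.~(\ref{motion}) along $e$ then gives
\[\dot m(s)\ge-Km(s)+cD_*^2\;.\]
Since $m(t_*)\ge cD_*^2$, we obtain $m(t)\ge cD_*^2$, which is Eq.~(\ref{logbound}). For $\beta=0$, replace $D_*^2$ by $D_*^{3/2}$. This completes the proof of Theorem~\ref{main}.

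The tree representation also bears on the fluctuation-dissipation relation. In the $(3+4)$--spin model, Ref.~\cite{crt} found a regime at low correlations in which the slope of the integrated response is zero or very small. The next statement, proved in Appendix~\ref{appE}, applies to that model. It shows that SEB does not allow the integrated response to become exactly constant over the earliest times.

\begin{proposition}\label{fdr}
Consider any finite mixture, quenched to zero temperature from $T>\TMCT$. If SEB holds, then $\limsup_{t\to\infty}\int_0^{s_0}R(t,s)\,ds>0$ for every $s_0>0$.
\end{proposition}

In summary, we have found mixed $p$--spin models in which the memory of the initial condition provably outlasts every power law, for all initial temperatures above $\TMCT$. The proof uses no extrapolation and no aging ansatz. It rests on a sum rule that ties the memory to the energy that the system has not yet released.

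Two questions remain open. The first is whether case (ii) ever occurs. The fully continuous solution of Ref.~\cite{lclr}, applied to our family, would belong to this case, and by Theorem~\ref{main} it could be approached at most logarithmically fast. The second is whether a similar bound holds in models with a discontinuous transition, where Eq.~(\ref{ode}) is not available with $\kappa>0$.

\appendix

\section{The DMFE are a gradient flow on trees}\label{appA}

This appendix applies to any mixture whose series $f$ has radius of convergence larger than $1$. The power series $\xi$ then converges on a ball of radius larger than $1$, so each derivative of $W$ is bounded on the unit sphere. The flow $\dot x=v$ therefore exists for all times, and $|v|$ and $\mu$ are bounded. The map $\nabla W$ preserves the cone of vectors with nonnegative coordinates. Applying Picard iteration to $\dot x+\mu x=\nabla W(x)$, we see that the flow preserves it too.

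Let $L_x$ be the derivative of $\xi$ at $x$, so that
\[\nabla W=\xi(x)+L_x^*x+\beta f'(m)e\;.\]
We have $L_x^*e=0$. Differentiating $\la\xi(x),\xi(y)\ra=f'(\la x,y\ra)$ gives, for $|x|=1$,
\begin{align}
L_x^*\xi(y)&=f''(\la x,y\ra)\,y\;,\label{Lstar}\\
|L_xz|^2&=f''(1)|z|^2+f'''(1)\la x,z\ra^2\;.\label{Lnorm}
\end{align}

Define $C$ and $\mu$ from the flow, and define $R$ by the linear equation (\ref{eqR}). Its kernel $f''(C)$ is nonnegative, and $R$ is positive. To see that $R$ exists for all times, note that it is dominated, up to the factor $e^{-\int\mu}$, by the solution with $f''(C)$ replaced by $f''(1)$, which grows exponentially.

Put $F=\xi(x)+\beta f'(m)e$ and
\[\tilde x(t)=R(t,0)e+\int_0^tds\,R(t,s)F(s)\;.\]
Equation~(\ref{eqR}) gives $\partial_t\tilde x=-\mu\tilde x+\int\Sigma\tilde x+F$. Equation~(\ref{Lstar}) gives $L_{x(t)}^*\tilde x(t)=\int\Sigma x$. The difference $z=\tilde x-x$ thus obeys
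\[\dot z=-\mu z+\int_0^tds\,\Sigma(t,s)z(s)+L_x^*z\;,\qquad z(0)=0\;,\]
and it vanishes by Gronwall's inequality. This proves Eqs.~(\ref{rep})--(\ref{motion}).

The scalar product of Eq.~(\ref{motion}) with $x(t')$, evaluated with Eq.~(\ref{rep}), is Eq.~(\ref{eqC}). Its scalar product with $x(t)$ is Eq.~(\ref{eqmu}). Equation~(\ref{rep}) also gives $W=-E$. Finally, the integrated form of the DMFE is a causal system that is locally Lipschitz in the supremum norm. Its continuous solution is therefore unique, and it is the one we have constructed.

\section{Low energy forces thin layers}\label{appB}

Let $\Pi_n$ project on the trees of height at most $n$, so that $\Pi_0x=me$ and $\Pi_{-1}=0$. By construction,
\begin{equation}\label{height}
\Pi_{n+1}\xi(x)=\xi(\Pi_nx)\;.
\end{equation}
Write $x_n=(\Pi_n-\Pi_{n-1})x$ and $\xi_n=(\Pi_n-\Pi_{n-1})\xi(x)$. Put $P_n=|x_n|^2$ and $q_n=|\Pi_nx|^2$. Then $|\xi_{n+1}|^2=f'(q_n)-f'(q_{n-1})$. The layers $x_n$ play the role of the orthogonal increments in the algorithms of Refs.~\cite{subag,ams}, and the inequality $D\ge0$ at $\beta=0$ is the counterpart of the algorithmic bound of Ref.~\cite{hs}. We need this inequality together with its remainder.

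\emph{Proof of Lemma~\ref{Lupper}.}
Let $\varphi$ be positive and nondecreasing on $[0,1]$, and put $\varphi_n=\varphi(q_n)$. We have
\begin{multline*}
2\la x_{n+1},\xi_{n+1}\ra=\varphi_nP_{n+1}+|\xi_{n+1}|^2/\varphi_n\\
-\varphi_n|x_{n+1}-\xi_{n+1}/\varphi_n|^2\;.
\end{multline*}
Summing over $n\ge0$ and using the monotonicity of $\varphi$ gives
\begin{multline}\label{master}
2\la x,\xi(x)\ra\le\int_{m^2}^1\varphi+\int_0^1\frac{f''}{\varphi}-\sum_{n\ge0}\int_{q_n}^{q_{n+1}}(\varphi-\varphi_n)\\
-\sum_{n\ge0}\varphi_n|x_{n+1}-\xi_{n+1}/\varphi_n|^2\;.
\end{multline}

Take $\varphi=\max\{a,h\}$ with a constant $h\ge1$, and drop the two sums. We get $2\la x,\xi(x)\ra\le-2E_0+G(m)$, where
\[G(m)=\inf_{h\ge1}\Big[\int_0^1\frac{(h-a)_+^2}{h}\,dq-hm^2\Big]\;.\]
Let $Q$ be the length of the interval on which $a<h$. The $h$-derivative of the integral is $Q-f'(Q)/h^2$, and it increases strictly from $0$ to $1$. For $0<m<1$ the minimizer is therefore unique and satisfies $h^2=f'(Q)/(Q-m^2)$. Moreover $G(0)=0$ and $G'(m)=-2hm$.

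The Cauchy--Schwarz inequality and $f'(q)\le q/(1-q)$ give
\[f'(m)^2\le f'(Q)f'(m^2/Q)\le\frac{f'(Q)\,m^2}{Q-m^2}=h^2m^2\;.\]
Hence $G(m)\le-2f(m)$, and
\begin{equation}\label{Df}
D\ge(1-\beta)f(m)\ge(1-\beta)m^2/2\;.
\end{equation}
The case $m=1$ follows by continuity. $\square$

Now take $\varphi=a$ in Eq.~(\ref{master}). Using $a\ge1$, $a'\ge c$ and Eq.~(\ref{Df}), we find
\begin{equation}\label{thin}
\sum_{n\ge0}\big(P_n^2+|\zeta_{n+1}|^2\big)\le KD\;,\quad \zeta_{n+1}=x_{n+1}-\frac{\xi_{n+1}}{a(q_n)}\;.
\end{equation}

\emph{Proof of Lemma~\ref{Lultra}.}
We may assume $d\le1$. Put $p_n=\la x_n,y_n\ra\ge0$, $c_n=\la x,\Pi_ny\ra$, $q_n'=|\Pi_ny|^2$ and $d_n=|\Pi_n(x-y)|^2$. Then $(q_n+q_n')/2=c_n+d_n/2$. The function $\ln f''$ is convex and has slope at least $c$, so
\[a(q_n)a(q_n')\ge f''(c_n)\,e^{cd_n}\;.\]
By Eqs.~(\ref{height}) and (\ref{thin}) and the Cauchy--Schwarz inequality,
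\begin{align*}
\sum_{n\ge0}p_{n+1}&\le\sum_{n\ge0}\frac{f'(c_n)-f'(c_{n-1})}{a(q_n)a(q_n')}+K\sqrt d\\
&\le\sum_{n\ge0}p_ne^{-cd_n}+K\sqrt d\;.
\end{align*}
We have $p_0\le Kd$ by Lemma~\ref{Lupper}, and $d_n\le2$. It follows that $\sum_np_nd_n\le K\sqrt d$. Since $d_n$ is nondecreasing,
\begin{equation}\label{split}
d_n\,(\la x,y\ra-c_{n-1})\le K\sqrt d\qquad(n\ge0).
\end{equation}

Let $n$ be the first index at which $|\Pi_n(x-y)|$ or $|\Pi_n(y-z)|$ exceeds $d^{1/6}$. If there is none, then $|y-z|\le d^{1/6}$ and the lemma holds. Otherwise, by symmetry, assume $|\Pi_n(x-y)|>d^{1/6}$. Positivity of the coordinates and Eq.~(\ref{split}) give
\begin{align*}
\la x,z\ra\ge\la x,\Pi_{n-1}z\ra&\ge c_{n-1}-d^{1/6}\\
&\ge\la x,y\ra-Kd^{1/6}\;.\qquad\square
\end{align*}

\emph{Proof of Lemma~\ref{Lfar}.}
Apply the layer decomposition to $x(t)$. By Eq.~(\ref{thin}) there is an $n$ with $q_n=1/2+O(\sqrt D)$. Let $A(s)=\la\Pi_nx(t),x(s)\ra$, so that $0\le A(s)\le C(t,s)$.

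By Eq.~(\ref{rep}), $\int Rf'(A)\,ds=\sum_{k\le n}\la x_{k+1},\xi_{k+1}\ra$, while $\int Rf'(C)\,ds$ is the same sum over all $k$. Equation~(\ref{thin}) then gives
\begin{align}
\int_0^tds\,R\,f'(A)&=\int_0^{1/2}\!a+O(\sqrt D)\;,\label{low}\\
\int_0^tds\,R\,[f'(C)-f'(A)]&=\int_{1/2}^1\!a+O(\sqrt D)\;.\label{high}
\end{align}
Both integrands on the left are nonnegative.

Call $s$ near if $|x(s)-x(t)|\le r$, and write $o$ for any term of order $r+\sqrt D$. At near times, $C=1+o$ and $A=1/2+o$. By Eq.~(\ref{high}), the integral of $R$ over the near times is at most
\[\int_{1/2}^1a\Big/\!\int_{1/2}^1a^2+o\le\frac1{a(1/2)}+o\;.\]
The near times therefore contribute at most $\int_0^{1/2}a^2/a(1/2)+o$ to Eq.~(\ref{low}). Since $a$ is strictly increasing, the remaining times contribute at least $c$ once $r$ and $D_0$ are small. Finally, $f'(A)\le f'(1)\,C\le K[f''(C)-1]$. $\square$

\section{The marginal value of $\mu$ is rarely exceeded}\label{appC}

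We first prove a static inequality. There is $m_0\in(0,1)$ such that every unit vector with $|m|\le m_0$ satisfies
\begin{equation}\label{static}
\mu-\mu_*\le K|v|^{4/5}\;.
\end{equation}
The idea is that a nearly stationary point with $\mu>\mu_*$ must resemble the state-following solution of Refs.~\cite{bfp,ffr}, whose overlap $m$ is not small.

Assume $\mu>\mu_*$. Let $\chi\in(0,1/a(1))$ solve $\mu=1/\chi+\chi f''(1)$, and put $\delta=1-\chi^2f''(1)$. Then
\[\mu-\mu_*=[1-\chi a(1)]^2/\chi\le\mu\delta^2\;.\]
It is therefore enough to show that $|v|\le c\,\delta^{5/2}$ implies $|m|>m_0$.

Let $u=x-\chi\xi(x)$. By Eq.~(\ref{Lstar}) and the definition of $v$,
\begin{equation}\label{ueq}
u=\chi L_x^*u-\chi v+\chi\beta f'(m)e\;.
\end{equation}
Put $y_n=|(1-\Pi_n)x|$, $w_n=|(1-\Pi_n)u|$ and $\gamma=f'''(1)/f''(1)$. By Eq.~(\ref{height}), $\Pi_nz=0$ implies $\Pi_{n+1}L_xz=0$. Test Eq.~(\ref{ueq}) against unit vectors $z$ of this kind, and use Eq.~(\ref{Lnorm}) and $\chi\le1$. Since $\sqrt{(1-\delta)(1+\gamma y^2)}\le1-\delta/2+\gamma y^2/2$, we obtain
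\begin{equation}\label{wrec}
w_n\le(1-\delta/2+\gamma y_n^2/2)\,w_{n+1}+|v|\qquad(n\ge0).
\end{equation}
From $x=\chi\xi(x)+u$ we also obtain
\begin{equation}\label{yrec}
y_{n+1}\le\Phi(y_n)+w_{n+1}\qquad(n\ge-1),
\end{equation}
where $y_{-1}=1$ and $\Phi(y)^2=[f'(1)-f'(1-y^2)]/f''(1)$.

We have $\Phi(y)<y$ on $(0,1]$, and $\Phi(y)=y-\gamma y^3/4+O(y^5)$. Fix $\bar y\in(0,1)$ such that $\gamma\bar y^2\le1/36$ and $\Phi(y)\le y-0.24\,\gamma y^3$ for $y\le\bar y$. Put $y_*=\bar y\sqrt\delta$. Let $\eta\le0.04\,\gamma$ be a constant to be chosen below, and suppose that
\[|v|\le\eta\,\delta y_*^3/4=\eta\,\bar y^3\delta^{5/2}/4\;.\]
We claim that
\begin{equation}\label{claim}
w_n\le\eta\,(y_n^3+y_*^3)\qquad\text{whenever }y_n\le\bar y\;.
\end{equation}

The claim holds for large $n$, because $w_n\to0$. Assume it for $n+1$, and let $y=y_n\le\bar y$. Equation~(\ref{yrec}) gives $y_{n+1}\le y(1-\gamma y^2/5)+\eta y_*^3$. Since also $y_{n+1}\le y$,
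\[y_{n+1}^3\le y^3(1-\gamma y^2/5)^3+3\eta y^2y_*^3\;.\]
Insert this in Eq.~(\ref{wrec}), and use $(1+z/2)(1-z/5)^3\le1-z/20$ for $0\le z\le1$. The result is
\[\frac{w_n}\eta\le y^3+y_*^3+\Big[\gamma y^2y_*^3-\frac{\gamma y^5}{20}-\frac{\delta y_*^3}4\Big]\;.\]
If $y\ge3y_*$, the second term in the bracket dominates the first. If $y<3y_*$, then $\gamma y^2\le\delta/4$, and the third term dominates the first. This proves Eq.~(\ref{claim}).

Let $n_0\ge0$ be the first index with $y_{n_0}\le\bar y$. Then $w_{n_0}\le2\eta$, and Eq.~(\ref{wrec}) gives $w_n\le(2+\gamma)^{n_0-n+1}\eta$ for $0\le n\le n_0$. Define
\[c_1=\tfrac12\min_{\bar y\le y\le1}[y-\Phi(y)]>0\;,\qquad J=\lceil1/c_1\rceil\;,\]
and choose $\eta\le c_1(2+\gamma)^{-J-1}$. None of these constants depends on $\delta$. By Eq.~(\ref{yrec}),
\[y_{n+1}\le y_n-c_1\quad\text{for }\max\{-1,n_0-J-1\}\le n<n_0\;.\]
There cannot be $J+1$ such steps, because $0\le y_n\le1$. The range therefore includes $n=-1$, so $y_0\le1-c_1$ and $m^2=1-y_0^2\ge c_1$. This proves Eq.~(\ref{static}) with $m_0=\sqrt{c_1}/2$.

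We also need a regularity property of the speed. The velocity never vanishes, because $v(0)\ne0$ and a stationary point cannot be reached in finite time. Let $\ell$ be the arc length along the trajectory, let $\omega=v/|v|$, and let $H$ be the Hessian of $W$. From $\dot v=Hv-\mu v-\dot\mu x$ we get
\[\frac{d|v|}{d\ell}=\la\omega,H\omega\ra-\mu\;,\qquad\dot\omega=h_\perp-|v|\,x\;,\]
where $h_\perp$ is the part of $H\omega$ orthogonal to $x$ and $\omega$. Both $\dot H$ and $\dot\mu$ are $O(|v|)$. The time derivative of $\la\omega,H\omega\ra-\mu$ is thus $2|h_\perp|^2+O(|v|)$, and
\begin{equation}\label{semiconvex}
d^2|v|/d\ell^2\ge-K\;.
\end{equation}

\emph{Proof of Lemma~\ref{Lmu}.}
By Eq.~(\ref{static}), at every time with $B>0$ we have
\begin{equation}\label{Bv}
B\le K|v|^{4/5}\;,\qquad D\le K|v|^{4/5}\;.
\end{equation}
If in addition $D>D_0$, then $|v|\ge c$ and hence $B\le K|v|^2$. The process $S$ spends in any set of times at most the length of that set. These times therefore contribute at most $K\int_0^t|v|^2ds\le KD(0)$.

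We sort the remaining times by their speed. For $\nu$ an integer power of $2$, let $I_\nu$ be the set of $s\le t$ with $B>0$, $D\le D_0$ and $\nu\le|v|<2\nu$. Only values $\nu\le K$ occur. Suppose $I_\nu$ is not empty, and let $s_\nu=\inf I_\nu$. By Eq.~(\ref{Bv}), the energy released on $[s_\nu,t]$ satisfies
\[\int|v|\,d\ell\le D(s_\nu)\le K\nu^{4/5}\;.\]

Cut this part of the trajectory into consecutive arcs of length $\ell_\nu=c\sqrt\nu\le r$, of which the last may be shorter. Start from a point of $I_\nu$ and move in a direction in which the slope of the speed is nonnegative. By Eq.~(\ref{semiconvex}), the speed stays above $\nu/2$ over a length $\ell_\nu$, if $c$ is small. So an arc that meets $I_\nu$ releases, together with its two neighbors, an energy of at least $\nu\ell_\nu/2$. The only possible exceptions are the first arc and the last two. The number of arcs that meet $I_\nu$ is therefore at most
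\[3+K\nu^{4/5-3/2}\le K\nu^{-7/10}\;.\]

By Lemma~\ref{Lfar}, the process jumps out of each arc at a rate of at least $c$. It never returns, because it moves only toward the past. Its mean time in one arc is thus at most $K$. The contribution of $I_\nu$ to the expectation is at most $K\nu^{4/5}\nu^{-7/10}=K\nu^{1/10}$, and the sum over $\nu$ converges. $\square$

\section{Nearby mixtures}\label{appD}

We prove Theorem~\ref{stable}. For small $\epsilon$ we have $\tilde b_k\le\min\{1,K\varrho^{-k}\}$, and the first four derivatives of $\tilde f-f$ are $O(\epsilon)$ on $[0,1]$. Consequently $\tilde f'(q)\le q/(1-q)$, the function $\ln\tilde f''$ is convex with slope at least $c$, and the derivatives of $W$ are bounded uniformly in $\tilde f$. Together with $\tilde b_1=1$, these are the only properties used in Appendices~\ref{appA}--\ref{appC}. Lemmas~\ref{Lupper}--\ref{Lmu} thus hold with uniform constants, with $a$, $\mu_*$ and $E_0$ computed from $\tilde f$ and with $\lambda$ and $\kappa$ unchanged.

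Equation~(\ref{ode}) acquires an error that vanishes at $q=0$ and is bounded by $K\epsilon q\le K\epsilon\tilde f'(q)$. Since $\int R\tilde f'(C)\,ds\le W\le K$, the sum rule (\ref{sumrule}) holds up to $O(\epsilon)$. If $d=D(t)\ge K\epsilon$ with $K$ large, we still have $V\le B-\kappa d/6$ before $\tau$, and therefore $m(t)\ge cD(t)^2$.

The proof of Eq.~(\ref{logbound}) uses this inequality only at times with $D\ge D_*$. It applies as long as $c_*/(\ln t)^6\ge K\epsilon$, that is, for $\ln t\le c\,\epsilon^{-1/6}$. For the truncation at order $P$ one can take $\epsilon=K(\varrho\lambda)^P$. $\square$

\section{Permanent memory requires a permanent response}\label{appE}

We prove Proposition~\ref{fdr}. Since $m$ is continuous and positive, SEB gives $\inf_sm(s)>0$. By Eq.~(\ref{rep}),
\[\int_0^tds\,R(t,s)f'(m(s))=\la x(t),\xi(e)\ra\le\sqrt{f'(1)}\;,\]
so $\int_0^tR(t,s)ds$ is bounded.

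Suppose that $\psi(t)=\int_0^{s_0}R(t,s)ds$ tends to zero. For $s\le u\le t$, variation of constants in Eq.~(\ref{eqR}) gives
\begin{multline}\label{cut}
R(t,s)=R(t,u)R(u,s)\\
+\int_u^tdu'\,R(t,u')\int_s^uds'\,\Sigma(u',s')R(s',s)\;.
\end{multline}
In particular $R(t,u)\psi(u)\le\psi(t)$ for $u\ge s_0$. Hence $R(t,u)\to0$, locally uniformly in $u\ge s_0$. The total response is bounded, so $\int_0^tR(t,s)\phi(s)ds\to0$ for every bounded function $\phi$ that tends to zero. Taking $s=0$ and $u=s_0$ in Eq.~(\ref{cut}) then shows that $R(t,0)\to0$.

Define $z_0=e$, $r_0=1$ and
\begin{align*}
r_{k+1}&=\beta^2f'(r_k)/[1+\beta^2f'(r_k)]\;,\\
z_{k+1}&=r_{k+1}\,e+(1-r_{k+1})\,\beta\,\xi(z_k)\;.
\end{align*}
Then $|z_k|^2=r_k$. The recursion for $r_k$ is the usual mode coupling iteration. For $T>\TMCT$ we have $\beta^2(1-q)f'(q)<q$ on $(0,1]$, so $r_k$ decreases to zero.

Put $m_k(t)=\la x(t),z_k\ra$, so that $m_k=m$ for $k=0$. By Eqs.~(\ref{rep}) and (\ref{repm}),
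\[\frac{m_{k+1}-m}{1-r_{k+1}}=\beta\int_0^tds\,R(t,s)[f'(m_k)-f'(m)]-R(t,0)\;.\]
By induction, $m_k(t)-m(t)\to0$ for every $k$. Hence $\limsup_tm(t)\le\sqrt{r_k}$ for every $k$, which contradicts SEB. $\square$

\end{document}
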